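\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wK}{\widetilde K}
\newcommand{\osc}{\mathfrak{o}}

\begin{document}

\title{Diffusion limit of kinetic equations for crowded ions:\\
derivation of the steric Poisson--Nernst--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}
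\maketitle

\begin{abstract}
We derive the Poisson--Nernst--Planck system with steric effects (PNP-steric) from kinetic theory and from molecular dynamics. Several species of ions of size $\delta$ and mean free path $\eps$ interact through electrostatic forces and a positive definite short-range potential. We prove that solutions of the corresponding Vlasov--Poisson--Fokker--Planck system, in a bounded domain with reflecting walls, converge to weak solutions of the PNP-steric system whenever $\delta\to0$ and $\eps^2/\delta\to0$. The result is global in time and holds for arbitrary data of bounded mass and free energy. The ions may be much smaller than their mean free path. On the torus, the same limit is obtained directly from the Langevin dynamics of $N$ ions if, in addition, $N\delta^{d+1}\to\infty$. This answers, for a dense class of positive definite potentials, a question of Wu, Lin and Liu.
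\end{abstract}

\section{Introduction}

Ions in a biological channel are crowded, and their size is one of the features by which the channel distinguishes one species from another. The classical Poisson--Nernst--Planck (PNP) system treats them as points. Eisenberg, Hyon and Liu \cite{EHL,HEL} therefore added a short-range repulsion to the free energy. Its local approximation leads to the PNP-steric system \cite{HLLE,LE}:
\begin{equation}\label{pnp}
\begin{cases}
\partial_t n_i+\nabla\cdot J_i=0,\qquad i=1,\dots,I,\\
J_i=-\mu_i\big(\nabla n_i+n_i\nabla(z_i\phi+(gn)_i)\big),\\
-\varpi\Delta\phi=\sum_i z_in_i+D(x).
\end{cases}
\end{equation}
Here $n_i$, $z_i$ and $\mu_i$ are the density, valence and diffusion coefficient of the $i$-th species, $\phi$ is the electric potential, and $D$ is the permanent charge. The symmetric matrix $g=(g_{ij})$ measures the repulsion. For positive definite $g$, global weak solutions are studied in \cite{HJ,HKLL}. For indefinite $g$ the system can be ill-posed \cite{Gav}.

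The kinetic description of such ions is the Vlasov--Poisson--Fokker--Planck (VPFP) system with a steric force. In the low field scaling of Wu, Lin and Liu \cite{WLL} it reads
\begin{equation}\label{kin}
\partial_tf_i+\frac1\eps v\cdot\nabla_xf_i-\frac{\kappa_i}{\eps}\nabla_x(\psi_i+z_i\phi)\cdot\nabla_vf_i
=\frac{\zeta_i}{\eps^2}\nabla_v\cdot(vf_i+\kappa_i\nabla_vf_i),
\end{equation}
where
\begin{equation}\label{psi}
\psi=W_\delta*n,\qquad W_\delta(x)=\delta^{-d}W(x/\delta),\qquad n_i=\int_{\R^d}f_i\,dv .
\end{equation}
The parameters $\kappa_i$ and $\zeta_i$ are the scaled inverse mass and friction, and $\eps$ is the scaled mean free path. The matrix $W_\delta$ collects the pair potentials between the species, and its range $\delta$ is the size of the ions. We put $g=\int W\,dx$ and $\mu_i=\kappa_i/\zeta_i$.

Equation \eqref{kin} is itself an idealization of the Langevin equations used in simulations. For $N$ ions, the $k$-th of which belongs to the species $i=i(k)$, these are
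\begin{equation}\label{lan}
dX_k=\frac{V_k}{\eps}dt,\qquad
dV_k=-\frac{\kappa_i}{\eps}\nabla(\psi_i+z_i\phi)(X_k)\,dt-\frac{\zeta_i}{\eps^2}V_k\,dt+\frac{\sqrt{2\zeta_i\kappa_i}}{\eps}\,dB_k .
\end{equation}
The $B_k$ are independent Brownian motions. The potentials are now generated by the empirical measures $n_i=N^{-1}\sum_{i(k)=i}\boldsymbol\delta_{X_k}$, where $\boldsymbol\delta_x$ is the Dirac mass at $x$.

Without the steric force, the diffusion limit is well understood. For one species it was proved in \cite{PS,Gou,EM}. Quantitative results, also for other fixed interaction kernels, can be found in \cite{Bla,Zho,CT,CJ}. Wu, Lin and Liu \cite{WLL} treated several species in a bounded domain. They presented their theorem as a first step towards crowded ions, and asked for a derivation of the modified PNP systems from kinetic equations. To our knowledge, only formal kinetic derivations of the cross-diffusion term in \eqref{pnp} are available \cite{JPT}.

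The limit $\delta\to0$ has been studied for models without inertia. Nonlocal cross-diffusion systems are localized in \cite{JPZ,DHPP}. Particle approximations go back to Oelschl\"ager \cite{Oe85,Oe89}, whose result for one species requires $N\delta^{d+2}\to\infty$. Chen, Daus and J\"ungel \cite{CDJ} derived \eqref{pnp} with $z_i=0$ for small data and $\delta^{-2d-4}\lesssim\log N$; see also \cite{CG,LYZ}. For one species without inertia, the whole range $N\delta^d\to\infty$ is treated in \cite{PME}. With inertia, Olla and Varadhan \cite{OV} obtained the hydrodynamic limit for one species, where the force is the divergence of a stress.

In this paper we derive \eqref{pnp} from \eqref{kin} and from \eqref{lan}, globally in time and for large data, under the single condition
\begin{equation}\label{cond}
\eta:=\delta^2+\eps^2+\frac1{N\delta^d}=o(\delta),
\end{equation}
with $N=\infty$ for the kinetic equation. This covers $\eps\ll\delta$, $\eps\simeq\delta$, and the range $\eps^2\ll\delta\ll\eps$, in which an ion crosses many interaction lengths before it feels the friction.

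Two difficulties are new. First, the arguments of \cite{EM,WLL} rest on a uniform $L^2$ bound for the force, and the free energy gives no such bound for $\nabla\psi$. Second, only the sum over $i$ of the forces $n_i\nabla\psi_i$ is a divergence. Oscillations on the scale $\delta$ could therefore transfer momentum between the species and change the limiting flux. We show that these oscillations have mean square $O(\eta)$. For this we use a hypocoercive multiplier, in the spirit of \cite{DMS}, with a weight that compensates for the large speed of sound in dense regions. We then renormalize the momentum balance on the scale $\delta$, in the Slotboom variables $e^{\psi_i}n_i$ of semiconductor theory \cite{Slo}. The steric force disappears from the renormalized balance, and the errors are of order $\eta/\delta$. No averaging lemma is needed. For the particle system, the momentum balance is obtained from the entropy and Feynman--Kac bounds of the theory of hydrodynamic limits \cite{GPV,KL}.

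Section 2 contains the assumptions, the notions of solution and the main results. Section 3 contains the proofs.

\section{Preliminaries and main results}

\subsection{Potentials, boundary and initial conditions}

Let $d\ge2$. The set $\Omega$ is either a smooth bounded connected domain in $\R^d$, with outer normal $\mathbf n$, or the unit torus. We fix $T>0$, $z_i\in\R$, $\kappa_i,\zeta_i,\varpi>0$ and $D\in L^\infty(\Omega)$. The steric potential satisfies the following assumption.
\begin{itemize}
\item[(W)] The Fourier transform of $W$ is $P(|k|^2)^{-1}$. Here $P$ is a polynomial of degree $s>\frac d2+1$ whose coefficients are real symmetric $I\times I$ matrices, and $P(\tau)\ge c(1+\tau)^s\,\mathrm{Id}$ for all $\tau\geq0$ and some $c>0$.
\end{itemize}
Thus $g=P(0)^{-1}$ is positive definite. In \eqref{psi} the densities are extended by zero outside $\Omega$, or periodically in the case of the torus. Hence
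\begin{equation}\label{inv}
P_\delta\psi=n\quad\text{in }\R^d,\qquad P_\delta:=P(-\delta^2\Delta).
\end{equation}

For $d=3$, the soft-core potential $W(x)=\frac{g}{32\pi}(1+|x|)e^{-|x|}$ satisfies (W) for every positive definite $g$. Assumption (W) also allows different ranges for different species, as well as attractive tails. By the Weierstrass theorem, every continuous, radial, positive definite matrix symbol is a locally uniform limit of symbols that satisfy (W).

The charge of an ion is spread over its size. Let $\Delta_{\mathbf n}$ be the Neumann, or periodic, Laplacian. We define $\phi$ by
\begin{equation}\label{poi}
-\varpi\Delta_{\mathbf n}(1-\delta^2\Delta_{\mathbf n})^s\phi=\sum_iz_in_i+D,\qquad\int_\Omega\phi\,dx=0 .
\end{equation}
In \eqref{poi} and \eqref{pnp} the mean of the right-hand side is subtracted; it vanishes for neutral data. The potential energy is the sum of two nonnegative terms,
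\[
U(n)=\frac12\sum_i\int\psi_i\,dn_i+\frac12\int\phi\,\Big(\sum_iz_i\,dn_i+D\,dx\Big).
\]

Let $M_i(v)=(2\pi\kappa_i)^{-d/2}e^{-|v|^2/2\kappa_i}$. On $\partial\Omega$ we have in mind the diffuse reflection law of \cite{WLL},
\begin{equation}\label{bc}
f_i(t,x,v)=\sqrt{\frac{2\pi}{\kappa_i}}\,M_i(v)\int_{v'\cdot\mathbf n>0}f_i(t,x,v')\,v'\cdot\mathbf n\,dv',\qquad v\cdot\mathbf n<0 .
\end{equation}
The current, the entropy production and the free energy are
\[
J_i=\frac1\eps\int vf_i\,dv,\qquad
\Theta_i=\frac1{\eps^2}\int\frac{|vf_i+\kappa_i\nabla_vf_i|^2}{f_i}dv,
\]
\[
\mathcal E(f)=\sum_i\iint f_i\log\frac{f_i}{M_i}\,dv\,dx+U(n).
\]
The law \eqref{bc} conserves mass, so that
\begin{equation}\label{cont}
\int_0^T\!\!\int_\Omega(n_i\partial_th+J_i\cdot\nabla h)\,dx\,dt+\int_\Omega h(0)\,dn_i(0)=0
\end{equation}
for all $h\in C^1([0,T]\times\overline\Omega)$ with $h(T)=0$. By the Darroz\`es--Guiraud inequality it also dissipates free energy, so that for almost every $t$
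\begin{equation}\label{free}
\mathcal E(f(t))+\sum_i\frac{\zeta_i}{\kappa_i}\int_0^t\!\!\int_\Omega\Theta_i\,dx\,d\tau\le\mathcal E(f(0)).
\end{equation}

\subsection{Main results}

We write $\cM$ for the space of $I$-tuples of finite nonnegative measures on $\overline\Omega$, with the weak topology.

\begin{definition}\label{def1}
A free energy solution of \eqref{kin} is a family of nonnegative functions $f_i$, with $(1+|v|^2)f_i\in L^\infty(0,T;L^1(\Omega\times\R^d))$ and $n\in C([0,T];\cM)$, that solves \eqref{kin}, \eqref{psi}, \eqref{poi} in the sense of distributions and satisfies \eqref{cont} and \eqref{free}.
\end{definition}

For the construction of solutions with the law \eqref{bc} we refer to \cite{Mi} and \cite[Section 3.1]{WLL}. The force is here bounded and Lipschitz for fixed $\delta$, so no renormalization is needed. We only use the properties listed in Definition \ref{def1}. The results therefore apply equally to specular and Maxwell reflection.

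\begin{definition}\label{def2}
A weak solution of \eqref{pnp} is a function $n\in C([0,T];\cM)$ with $n_i,\sqrt{n_i}\in L^2(0,T;H^1(\Omega))$ and the following properties. The potential $\phi$ has mean zero and solves the Poisson equation in \eqref{pnp} with Neumann, or periodic, conditions. The fluxes $J_i$ defined in \eqref{pnp} satisfy \eqref{cont} and $|J_i|^2/n_i\in L^1((0,T)\times\Omega)$.
\end{definition}

\begin{theorem}[Limit of the kinetic equations]\label{main}
Assume {\rm(W)}, and let $\delta\to0$ and $\eps^2/\delta\to0$ along a sequence. Let $f^\eps$ be free energy solutions of \eqref{kin} whose initial mass and free energy are bounded by a constant $C_0$. Then, along a subsequence,
\begin{align*}
&n^\eps\to n^*\ \text{ in }C([0,T];\cM), &&J^\eps\rightharpoonup J^*\ \text{ as measures},\\
&\psi^\eps\to gn^*\ \text{ in }L^1((0,T)\times\Omega), &&\phi^\eps\to\phi^*\ \text{ in }L^2(0,T;H^1(\Omega)),
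\end{align*}
and $f^\eps_i-n_i^\eps M_i\to0$ in $L^1((0,T)\times\Omega\times\R^d)$. The limit $n^*$ is a weak solution of \eqref{pnp}, with potential $\phi^*$ and fluxes $J^*$.
\end{theorem}

\begin{theorem}[Limit of the Langevin dynamics]\label{part}
Assume {\rm(W)} and let $\Omega$ be the torus. Let $\delta\to0$, $\eps^2/\delta\to0$ and $N\delta^{d+1}\to\infty$ along a sequence. Suppose that the initial law $P_0$ of \eqref{lan} satisfies
\begin{equation}\label{ini}
\frac1NH\Big(P_0\,\Big|\,\bigotimes_{k}M_{i(k)}(V_k)\,dX_k\,dV_k\Big)+\E\,U(n(0))\le C_0,
\end{equation}
where $H$ is the relative entropy. Then, along a subsequence, $(n,\psi,\phi)$ converges in law to a triple $(n^*,gn^*,\phi^*)$, in the spaces of Theorem \ref{main}. Almost surely, $n^*$ is a weak solution of \eqref{pnp} with potential $\phi^*$.
\end{theorem}

Condition \eqref{ini} holds, for example, for independent ions with bounded densities and Maxwellian velocities. Independence is not required.

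\begin{corollary}\label{cor}
Suppose that \eqref{pnp} has a weak solution $\tilde n$ that is Lipschitz continuous and strictly positive on $[0,T]\times\overline\Omega$. If the initial densities converge to $\tilde n(0)$, then in Theorem \ref{main} the whole sequence converges and $n^*=\tilde n$. The same is true in Theorem \ref{part}, with convergence in probability.
\end{corollary}

\begin{remark}
We do not know whether $\eps^2=o(\delta)$ is necessary, and we do not claim that the condition on $N$ is optimal. Assumption {\rm(W)} excludes hard cores and the singular Lennard--Jones potential. The strong convergence that we prove concerns the densities averaged over the size of an ion.
\end{remark}

\section{Proof of the main results}

We prove the two theorems together. In the kinetic case we put $N=\infty$ and ignore the expectations. In both cases \eqref{cond} holds. We drop the index of the sequence and write $\bar n=\sum_in_i$ and $\Psi_i=\psi_i+z_i\phi$. On the torus, kernels are periodized and integrals over $\R^d$ are taken over $\Omega$. The constants $c$ and $C$ do not depend on $\eps$, $\delta$ or $N$.

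\subsection{Uniform estimates}

For a kernel $h$ let $h_r=r^{-d}h(\cdot/r)$. For a function $h$ let
\[
[h]^2=\sum_{j=0}^s\delta^{2j}|\nabla^jh|^2 .
\]
Let $K$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. For a large constant $A$, which will be fixed in Proposition \ref{grad}, put
\[
\wK=K_{A\delta},\qquad\rho=1+\wK*\bar n .
\]
The function $\rho$ is a slowly varying majorant of the local density. It is bounded in $L^1$ on bounded sets. Since $|\nabla K|\le K$ and $|\nabla^jK|\le C_jK$, we have
\begin{equation}\label{slow}
\delta^j|\nabla^j\rho|\le C_jA^{-1}\rho\quad(j\ge1),\qquad\rho(x+y)\le e^{|y|/A\delta}\rho(x).
\end{equation}
We call a function $w\ge0$ \emph{tame} if $w(x)\le Cw(y)$ whenever $|x-y|\le\delta$. Powers of $\rho$, and convolutions of $\wK$ with nonnegative measures, are tame.

For a functional $h$ of $n$ and vector measures $j=(j_i)$, let $h'[j]$ be the derivative of $h$ in the direction $(-\nabla\cdot j_i)_i$. We put $|j|=\sum_i|j_i|$.

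\begin{lemma}\label{basic}
If $A$ is large enough, then the following hold.
\begin{itemize}
\item[(i)] We have $|\psi|+\delta|\nabla\psi|+\delta^2|\nabla^2\psi|\le C\rho$, and
\[
\delta^{-d}\int_{B(x,\delta)}[\delta\nabla\psi]^2\le C\rho(x)^2,\qquad
\delta|\psi'[j]|+\delta^2|\nabla\psi'[j]|+\delta|\rho'[j]|\le C\wK*|j| .
\]
\item[(ii)] If $w$ is tame, then
\[
\int w\,d\bar n\le C\int\rho w\,dx,\qquad
\int w\,(|h|^2+\delta^2|\nabla h|^2)\,d\bar n\le C\int\rho w[h]^2dx .
\]
If the left-hand sides are restricted to a set, the right-hand sides may be restricted to its $\delta$-neighborhood.
\item[(iii)] For almost every $t$,
\[
\E\int_{\R^d}[\psi]^2dx+\E\int_\Omega\big([\nabla\phi]^2+[\nabla^2\phi]^2\big)dx\le C .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $|\mathrm{Im}\,k|$ small, $P(k\cdot k)$ is invertible and its inverse is $O((1+|k|)^{-2s})$. We shift the contour in the Fourier integral and use $s>\frac d2+1$. This shows that $e^{c|x|}\nabla^jW$ is bounded for $j\le2$ and square integrable for $j\le s+1$. The claims follow if $A\ge1/c$; for the $L^2$ bound one uses Minkowski's inequality.

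(ii) We have $\bar n(B(x,\delta))\le C\delta^d\rho(x)$. Averaging over $x$ gives the first inequality. The second then follows from the embedding $H^s\subset C^1$ on balls of radius $\delta$.

(iii) In the kinetic case, \eqref{free} gives $U\le C$. For the particles, the Gibbs measure
\[
\gamma\propto\exp\Big(-NU-\sum_k\frac{|V_k|^2}{2\kappa_{i(k)}}\Big)
\]
is invariant, so the entropy relative to $\gamma$ does not increase. Hence \eqref{ini} holds at all times. In particular $\E U\le C_0$, and the velocities have finite second moments. By \eqref{inv} and Plancherel's theorem, $U\ge c\int[\psi]^2$.

Let $L=1-\delta^2\Delta_{\mathbf n}$. Elliptic regularity gives $\delta^j\|h\|_{H^j(\Omega)}\le C\|L^{s/2}h\|_2$ for $j\le s$. Extending $h$ to $\R^d$ and using \eqref{inv}, we obtain $|\int h\,dn_i|\le C\|[\psi]\|_2\|L^{s/2}h\|_2$. By duality and \eqref{poi},
\[
\|\Delta_{\mathbf n}L^{s/2}\phi\|_2\le C(1+\|[\psi]\|_2).
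\]
Another application of elliptic regularity finishes the proof.
\end{proof}

We next formulate the momentum balance for test fields $\xi=(\xi_i(t,x;n))$ that may depend on the current densities. For the particles, put $J_i=(N\eps)^{-1}\sum_{i(k)=i}V_k\boldsymbol\delta_{X_k}$. Then \eqref{cont} holds in both cases. Define
\begin{gather*}
\cJ(\xi)=\sum_i\int_0^T\!\!\int\xi_i\cdot dJ_i\,dt,\qquad
\cA(\xi)=\sum_i\int_0^T\!\!\int(\nabla\cdot\xi_i-\nabla\Psi_i\cdot\xi_i)\,dn_i\,dt,\\
|\xi|_n^2=\sum_i\int_0^T\!\!\int|\xi_i|^2dn_i\,dt,\qquad\|\xi\|^2=\E|\xi|_n^2,\qquad\xi/\mu=(\xi_i/\mu_i).
\end{gather*}
We say that $\xi$ has \emph{size} $B$ if it is bounded, continuously differentiable and supported in a compact subset of $(0,T)\times\Omega$, and if
\[
|\nabla\xi|\le B,\qquad|\xi'[j](x)|\le\int a(x,y)\,d|j|(y).
\]
Here the kernel $a\ge0$ may depend on $n$, and must satisfy
\begin{equation}\label{schur}
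a\le B\delta^{-d},\qquad\int a(x,y)\,d\bar n(y)\le B,\qquad\int a(x,y)\,d\bar n(x)\le B .
\end{equation}
The symbol $\partial_t\xi$ denotes the derivative at fixed $n$.

\begin{proposition}[Momentum balance]\label{mom}
{\rm(a)} Let $\xi^1,\dots,\xi^L$ be bounded fields, continuous in $(x,n)$ and piecewise continuous in $t$. For every $\lambda>0$,
\begin{equation}\label{M1}
\E\max_{l\le L}\Big(|\cJ(\xi^l)|-\lambda|\xi^l|_n^2\Big)\le\frac C\lambda\Big(1+\frac{\log L}N\Big).
\end{equation}
In particular, $\E|\cJ(\xi)|\le C\|\xi\|$.

{\rm(b)} If $\xi$ has size $B$, then
\begin{equation}\label{M2}
\E\big|\cA(\xi)-\cJ(\xi/\mu)\big|\le C\Big(N^{-1/2}\|\xi\|+\eps\|\nabla\xi\|+\eps^2\|\partial_t\xi\|+B\eta\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textit{The kinetic equation.} By \eqref{free}, $\iint\Theta_i\le C$. Put $\theta_i=\eps^{-1}(v+\kappa_i\nabla_v\log f_i)$. Integration by parts in $v$ gives
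\[
J_i=\int\theta_if_i\,dv,\qquad
R_i:=\frac1\eps\int(v\otimes v-\kappa_i\mathrm{Id})f_i\,dv=\int v\otimes\theta_i\,f_i\,dv .
\]
Hence $|J_i|^2\le n_i\Theta_i$, which proves (a). The function $e_i=\int|v|^2f_i\,dv$ satisfies $e_i\le d\kappa_in_i+\eps\sqrt{e_i\Theta_i}$. Therefore
\[
|R_i|\le\sqrt{e_i\Theta_i}\le C\sqrt{n_i\Theta_i}+\eps\Theta_i .
\]
The first moment of \eqref{kin} is
\[
\eps^2\partial_tJ_i+\zeta_iJ_i+\kappa_i(\nabla n_i+n_i\nabla\Psi_i)+\eps\nabla\cdot R_i=0 .
\]
By \eqref{cont}, the total time derivative of $\xi$ is $\partial_t\xi+\xi'[J]$. Testing with $\xi_i/\kappa_i$, we find
\[
\cA(\xi)-\cJ(\xi/\mu)=-\sum_i\frac1{\kappa_i}\iint\Big(\eps^2J_i\cdot(\partial_t\xi_i+\xi_i'[J])+\eps R_i:\nabla\xi_i\Big).
\]
Schur's test and \eqref{schur} give $\int|J||\xi'[J]|\,dx\le CB\sum_i\int\Theta_i\,dx$. This proves (b).

\textit{The particle system.} Write $\kappa_k=\kappa_{i(k)}$ and $\zeta_k=\zeta_{i(k)}$. Let $u=(u_k(t,X,V))_{k\le N}$ be a vector field that is affine in $V$, with bounded coefficients that are continuous in $X$ and piecewise continuous in $t$. Put
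\[
\cK(u)=\frac1{N\eps}\sum_k\int_0^T(V_k\cdot u_k-\kappa_k\nabla_{V_k}\!\cdot u_k)\,dt,\qquad
|u|_N^2=\frac1N\sum_k\int_0^T|u_k|^2dt .
\]
We claim that \eqref{M1} holds with $\cK$ and $|\cdot|_N$ in place of $\cJ$ and $|\cdot|_n$. This contains (a), and it implies
\begin{equation}\label{KV}
\E|\cK(u)|\le C\big(\E|u|_N^2\big)^{1/2}.
\end{equation}

By truncation and mollification we may take $u$ smooth and compactly supported. Let $\bar\mu=\max_i\mu_i$, $\tau\in\R$ and
\[
\mathcal V=\frac\tau\eps\sum_k(V_k\cdot u_k-\kappa_k\nabla_{V_k}\!\cdot u_k)-\tau^2\bar\mu\sum_k|u_k|^2 .
\]
Integration by parts and Young's inequality give
\[
\int\mathcal Vh^2d\gamma\le\frac1{\eps^2}\sum_k\zeta_k\kappa_k\int|\nabla_{V_k}h|^2d\gamma .
\]
The right-hand side is the Dirichlet form of \eqref{lan}. The Feynman--Kac evolution with potential $\mathcal V$ is therefore a contraction on $L^2(\gamma)$. Consequently
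\[
\exp\big(N\tau\cK(u)-N\tau^2\bar\mu|u|_N^2\big)
\]
has mean at most $1$ under the stationary process. The law of our process has entropy $H(P_0|\gamma)$ relative to the stationary one, and $H(P_0|\gamma)\le C_0N$ because $U\ge0$. We take $\tau=\pm\lambda/\bar\mu$, bound the maximum of the $2L$ exponentials by their sum, and apply the entropy inequality. The claim follows.

To prove (b), let $\Lambda$ be the Jacobian matrix of the map $X\mapsto(\xi_{i(k)}(t,X_k;n))_k$. Then $\Lambda=\Lambda^0+\Lambda^1$. The matrix $\Lambda^0$ is block diagonal with blocks $\nabla\xi_{i(k)}(X_k)$, and the blocks of $\Lambda^1$ are bounded by $CN^{-1}a(X_k,X_l)$. By \eqref{schur},
\begin{equation}\label{jac}
\|\Lambda\|_{\rm op}\le CB,\qquad\frac1N|\mathrm{tr}\,\Lambda^1|\le\frac{CB}{N\delta^d},\qquad
\frac1N\|\Lambda^1\|_{\rm HS}^2\le\frac{CB^2}{N\delta^d}.
\end{equation}
It\^o's formula for $\eps N^{-1}\sum_k\kappa_k^{-1}V_k\cdot\xi_{i(k)}(X_k)$ gives
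\[
\cA(\xi)-\cJ(\xi/\mu)=-\cK\big(\kappa^{-1}(\eps^2\partial_t\xi+\eps\Lambda V)\big)-\frac1N\int_0^T\mathrm{tr}\,\Lambda^1dt-\mathcal Z .
\]
Here $\mathcal Z$ is a stochastic integral with $\E\mathcal Z^2\le CN^{-1}\|\xi\|^2$.

In view of \eqref{KV} and \eqref{jac}, it remains to estimate $Y=\E|\Lambda V|_N^2$. We apply \eqref{KV} to $u=\Lambda^{T}\Lambda V$. For this field, $\sum_kV_k\cdot u_k=|\Lambda V|^2$ and $\sum_k\kappa_k\nabla_{V_k}\!\cdot u_k\le C\|\Lambda\|_{\rm HS}^2$. Hence
\[
Y\le C\|\nabla\xi\|^2+\frac{CB^2}{N\delta^d}+C\eps B\sqrt Y .
\]
It follows that $\eps\sqrt Y\le C(\eps\|\nabla\xi\|+B\eta)$, and \eqref{M2} is proved.
\end{proof}

The next estimate controls the oscillations on the scale of the ions. Put
\[
\omega=\rho^{-1+\frac1{2d}},\qquad\text{so that}\quad\omega^2\rho\le1,\quad\omega^2\rho^2=\rho^{1/d}.
\]

\begin{proposition}[Oscillation estimate]\label{grad}
For every compact set $Q\subset(0,T)\times\Omega$,
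\[
\E\iint_Q[\delta\,\omega\nabla\psi]^2dx\,dt\le C_Q\,\eta .
\]
\end{proposition}

\begin{proof}
Take $\alpha\in C_c^\infty((0,T)\times\Omega)$ with $0\le\alpha\le1$ and $\alpha=1$ near $Q$. Put
\[
q=\omega\nabla\psi,\qquad\xi_i=\alpha^2\omega^2\nabla\psi_i=\alpha\omega\,(\alpha q_i),\qquad\cG=\E\iint[\alpha q]^2 .
\]
Lemma \ref{basic}(i) gives $\delta^2\int_\Omega[q]^2\le C$. In particular $\cG$ is finite.

Consider the bilinear form
\[
\mathfrak b(h,h')=\langle P_\delta(\omega^{-1}h),\omega h'\rangle .
\]
We put half of the derivatives in each term of $P_\delta$ on each factor and expand by the Leibniz rule. This writes $\mathfrak b$ as a form in the derivatives $(\delta\partial)^\beta h$ and $(\delta\partial)^{\beta'}h'$ with $|\beta|,|\beta'|\le s$. By \eqref{slow}, its coefficients differ from those of $\langle P_\delta h,h'\rangle$ by $O(1/A)$. We now fix $A$ so large that $\mathfrak b(h,h)\ge c\int[h]^2$. Commuting $\alpha$ with the derivatives costs a factor $\delta$, so
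\[
\mathfrak b(h,\alpha^2h)\ge c\|[\alpha h]\|_2^2-C\delta\|[h]\|_{L^2(\Omega)}\|[\alpha h]\|_2 .
\]
Using \eqref{inv}, we obtain
\begin{equation}\label{press}
-\sum_i\int\nabla\cdot\xi_i\,dn_i=\sum_{l=1}^d\mathfrak b(\omega\partial_l\psi,\alpha^2\omega\partial_l\psi)
\ge c\|[\alpha q]\|_2^2-C\|[\alpha q]\|_2 .
\end{equation}

The steric force has a good sign, since $\nabla\psi_i\cdot\xi_i\ge0$. For the electric force, Lemma \ref{basic}(ii) gives
\begin{align*}
\int|\nabla\phi||\xi|\,d\bar n
&\le\Big(\int\alpha^2\omega^2\rho|\nabla\phi|^2d\bar n\Big)^{1/2}\Big(\int\rho^{-1}|\alpha q|^2d\bar n\Big)^{1/2}\\
&\le C\Big(\int_\Omega\rho^{1/d}[\nabla\phi]^2\Big)^{1/2}\|[\alpha q]\|_2 .
\end{align*}
By H\"older's inequality, the last integral is at most $C\|[\nabla\phi]\|^2_{L^{2d/(d-1)}(\Omega)}$. Its expectation is bounded, by Sobolev's inequality and Lemma \ref{basic}(iii). Together with \eqref{press}, this yields
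\begin{equation}\label{low}
c\,\cG\le C\sqrt\cG+\E|\cA(\xi)| .
\end{equation}

By Lemma \ref{basic}(i) and (ii), $\xi$ has size $C\delta^{-2}$, with $a(x,y)=C\delta^{-2}\rho(x)^{-1}\wK(x-y)$. Moreover,
\[
\|\xi\|^2+\delta^2\|\nabla\xi\|^2\le C\cG,\qquad|\partial_t\xi|\le C/\delta .
\]
Proposition \ref{mom} now gives
\[
\E|\cA(\xi)|\le C(1+\eps/\delta)\sqrt\cG+C\eta/\delta^2 .
\]
Since $1+\eps^2/\delta^2\le\eta/\delta^2$, we conclude from \eqref{low} that $\cG\le C\eta/\delta^2$.
\end{proof}

Fix a smooth radial probability density $\vartheta$ supported in the unit ball. Let $m=\vartheta_\delta*n$ and $|m|_1=\sum_im_i$. By \eqref{inv},
\[
m=(P(-\Delta)\vartheta)_\delta*\psi,\qquad\wK*n=(P(-\Delta)K_A)_\delta*\psi .
\]
Hence Lemma \ref{basic}(iii) gives
\begin{equation}\label{L2}
\E\int_0^T\!\!\int_{\R^d}\big(|m|^2+|\rho-1|^2\big)\le C .
\end{equation}

\begin{lemma}\label{flat}
There is a function $\osc\ge0$ such that $\E\iint_Q\osc^2\le C_Q\eta$ for every compact $Q\subset(0,T)\times\Omega$, and such that at every point $y$
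\[
\delta\sup_{B(y,\delta)}|\nabla\psi|+\delta|\nabla m|+\delta|\nabla\rho|+|\psi-gm|+\big|\rho-1-|m|_1\big|\le C\rho\,\osc .
\]
\end{lemma}

\begin{proof}
Put $\osc_0(y)=\delta\omega(y)\sup_{B(y,\delta)}|\nabla\psi|$ and
\[
\osc(y)=\osc_0(y)+\int_0^1\!\!\int_{\R^d}e^{-|x|/4dA}\,\osc_0(y+\tau\delta x)\,dx\,d\tau .
\]
Proposition \ref{grad} and Sobolev's embedding give $\E\iint_Q\osc_0^2\le C_Q\eta$. Everywhere we have $\osc_0\le C\delta^{-d}$. Thus the region $|x|\ge c/\delta$ contributes an exponentially small amount to $\osc$, and the bound for $\osc$ follows from Minkowski's inequality.

Let $h$ be $\vartheta$ or $K_A$. The kernel $P(-\Delta)h$ has integral $g^{-1}$. This kernel and its gradient are bounded by $CK_A$. Therefore
\[
|h_\delta*n-g^{-1}\psi|(y)+\delta|\nabla h_\delta*n|(y)\le C\int e^{-|x|/A}|\psi(y+\delta x)-\psi(y)|\,dx .
\]
By \eqref{slow},
\[
|\psi(y+\delta x)-\psi(y)|\le|x|\,e^{(1-\frac1{2d})|x|/A}\,\omega(y)^{-1}\int_0^1\osc_0(y+\tau\delta x)\,d\tau .
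\]
Since $\omega^{-1}\le\rho$, all the claims follow.
\end{proof}

\subsection{Low field limit as $\eps,\delta\to0$}

\textit{Step 1. Weak convergence of the densities, potentials and currents.}

Let $h$ be smooth. The increment of $\int h\,dn_i$ over a time interval $\mathcal I$ equals $\cJ(\xi)$, where $\xi_i=\mathbf 1_{\mathcal I}\nabla h$ and the other components vanish. We apply \eqref{M1} to the $2^j$ dyadic intervals of generation $j$, with $\lambda=2^{j/2}$. The largest increment then has expectation at most $C_h(1+j)2^{-j/2}$. Summing over $j$ shows that $n$ is tight in $C([0,T];\cM)$.

Let $\mathcal B$ be a countable $\mathbb Q$-vector space of smooth deterministic fields $b=(b_i)$ that is uniformly dense on $[0,T]\times\overline\Omega$. We include in $\mathcal B$ the gradients of a countable $C^1$-dense family of test functions for \eqref{cont}. By \eqref{M1}, each $\cJ(b)$ is tight. We pass to a subsequence and, for the particles, use Skorokhod's representation. We may then assume that almost surely $n\to n^*$ in $C([0,T];\cM)$ and $\cJ(b)\to\cJ^*(b)$ for all $b\in\mathcal B$.

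By \eqref{L2}, $n^*$ has a density with $\E\iint|n^*|^2\le C$. Let $\phi^*$ be its potential in the sense of Definition \ref{def2}. Each coefficient of $\phi$ in the eigenbasis of $\Delta_{\mathbf n}$ converges to that of $\phi^*$. The $H^2$ bound in Lemma \ref{basic}(iii) controls the remaining coefficients, so
\begin{equation}\label{phic}
\E\|\phi-\phi^*\|^2_{L^2(0,T;H^1)}\to0 .
\end{equation}

In \eqref{M1} we pass to the limit along the sequence and then let $L\to\infty$. This gives
\[
\E\sup_{b\in\mathcal B}\big(|\cJ^*(b)|-|b|_{n^*}^2\big)\le C .
\]
By homogeneity and the Riesz representation theorem, there are vector fields $J_i^*$, vanishing where $n_i^*=0$, such that
\begin{equation}\label{Jstar}
\cJ^*(b)=\sum_i\iint J_i^*\cdot b_i,\qquad\E\sum_i\iint\frac{|J_i^*|^2}{n_i^*}\le C .
\end{equation}
The pair $(n^*,J^*)$ satisfies \eqref{cont}. It remains to identify $J^*$.

\medskip
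\textit{Step 2. The renormalized momentum balance.}

Define the map $S$ on $[0,\infty)^I$ by $S_i(u)=u_ie^{(gu)_i}$. Its derivative is
\begin{equation}\label{Sp}
S'(u)=\mathrm{diag}(e^{(gu)_i})\,\big(\mathrm{Id}+\mathrm{diag}(u)\,g\big),
\end{equation}
which is invertible because $g$ is positive definite. The equation $S(u)=\sigma$ has exactly one solution. It vanishes in the components where $\sigma$ does, and in the other components it minimizes the strictly convex function
\[
\sum_iu_i\big(\log(u_i/\sigma_i)-1\big)+\tfrac12u\cdot gu .
\]
Thus $S$ is a smooth diffeomorphism of $[0,\infty)^I$.

We introduce the averaged Slotboom variables
\[
\sigma_i=\vartheta_\delta*(e^{\psi_i}n_i).
\]
Let $\Gamma\in C_c^\infty([0,\infty)^I)$, with partial derivatives $\Gamma_i$ and support in $S(\{|u|_1\le M\})$. Let $\chi$ be a smooth cutoff that equals $1$ on $[0,2M+4]$ and $0$ on $[2M+5,\infty)$. Put
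\[
G=\chi(\rho)\Gamma(\sigma),\qquad F_i=\chi(\rho)\Gamma_i(\sigma).
\]
From now on constants may depend on $\Gamma$ and $M$. On the set $\{\rho\le2M+5\}$, Lemmas \ref{basic}(i) and \ref{flat} give
\[
|\sigma-S(m)|+\delta|\nabla\sigma|\le C\min(1,\osc),\qquad\delta|\sigma'[j]|\le C\wK*|j| .
\]
Suppose that $\rho\ge2M+4$ and $\osc\le c$, with $c$ small. Then $|m|_1\ge M+2$ by Lemma \ref{flat}. Hence $S(m)$ lies outside the support of $\Gamma$, and so does $\sigma$ if $\rho\le 2M+5$. We deduce that everywhere
\begin{gather}
|G-\Gamma(S(m))|+|F_i-\Gamma_i(S(m))|+\delta|\nabla G|+\delta|\nabla F_i|\le C\min(1,\osc),\label{R1}\\
\delta\,|\Gamma(\sigma)\nabla\chi(\rho)|\le C\osc^2 .\label{R2}
\end{gather}

For $r>0$, let $E^r$ be the radial vector field with $\nabla\cdot E^r=\boldsymbol\delta_0-\vartheta_r$. It is supported in $B(0,r)$ and satisfies $\|E^r\|_1\le Cr$. The Fourier transform of $\nabla E^r$ is bounded.

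\begin{lemma}\label{ren}
Let $b$ be either a fixed field in $C_c^\infty((0,T)\times\Omega;\R^d)$, or $b=\alpha\,E^r*G$ with fixed $\alpha\in C_c^\infty((0,T)\times\Omega)$ and fixed small $r>0$. Put
\[
\xi_i=e^{\psi_i}\,\vartheta_\delta*(F_ib).
\]
Then
\begin{equation}\label{renb}
\E\Big|\cJ(\xi/\mu)-\iint\Big(G\,\nabla\cdot b-\sum_iz_iF_i\sigma_i\nabla\phi\cdot b\Big)dx\,dt\Big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In both cases, $b$ is supported in a fixed compact set $Q$, and
\[
|b|+|\partial_tb|+\delta|\nabla b|\le C,\qquad\|\nabla b(t)\|_2\le C .
\]
The field $\xi$ vanishes unless $\rho\le C$. It has size $C/\delta$, with
\[
a(x,y)=\frac C{\delta\rho(x)}\Big(\wK(x-y)+\int(\vartheta_\delta*|E^r|)(x-x')\,\frac{\wK(x'-y)}{\rho(x')}\,dx'\Big).
\]
The integral is needed only for the second type of $b$. The first two bounds in \eqref{schur} are immediate. For the third, bound $1/\rho(x')$ by $1$ and apply Lemma \ref{basic}(ii).

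By \eqref{R1} and Lemma \ref{flat},
\[
|\nabla\xi|\le C\,\vartheta_\delta*\Big(\mathbf 1_{Q\cap\{\rho\le2M+5\}}\big(\osc/\delta+|\nabla b|\big)\Big).
\]
Jensen's inequality and $|m|\le C\rho$ then give $\|\nabla\xi\|\le C(1+\sqrt\eta/\delta)$. Since $\eps\le\sqrt\eta$, the right-hand side of \eqref{M2} is $O(N^{-1/2}+\eps+\eta/\delta)$, which tends to zero. It remains to compute $\cA(\xi)$.

The exponential factor cancels the steric force exactly:
\[
\nabla\cdot\xi_i-\nabla\psi_i\cdot\xi_i=e^{\psi_i}\,\vartheta_\delta*\nabla\cdot(F_ib).
\]
Consequently,
\begin{align*}
\sum_i\int(\nabla\cdot\xi_i-\nabla\psi_i\cdot\xi_i)\,dn_i
&=-\int\chi(\rho)\,b\cdot\nabla\Gamma(\sigma)\,dx\\
&=\int G\,\nabla\cdot b\,dx+\int\Gamma(\sigma)\,b\cdot\nabla\chi(\rho)\,dx .
\end{align*}
By \eqref{R2}, the last term contributes $O(\eta/\delta)$ in the mean.

In the electric term, we replace $\nabla\phi(x)$ by $\nabla\phi(y)$ for $|x-y|\le\delta$ and use Sobolev's embedding on $B(y,\delta)$. This gives
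\[
\Big|\int\nabla\phi\cdot\xi_i\,dn_i-\int F_i\sigma_i\nabla\phi\cdot b\,dx\Big|\le C\delta\,\|[\nabla^2\phi]\|_{L^2(\Omega)} .
\]
Lemma \ref{basic}(iii) completes the proof.
\end{proof}

\textit{Step 3. Strong convergence of the densities.}

Take $b=\alpha E^r*G$ in Lemma \ref{ren}, with $\alpha\ge0$. Then $|b|+|\xi|\le Cr$, where $C$ does not depend on $r$. By Proposition \ref{mom}(a) and Lemma \ref{basic}(iii), both $\cJ(\xi/\mu)$ and the electric term in \eqref{renb} are $O(r)$ in the mean. On the other hand,
\begin{align*}
\int G\,\nabla\cdot b\,dx&=\int\alpha G\,(G-\vartheta_r*G)\,dx+O(r)\\
&=\frac12\iint\alpha(x)\vartheta_r(x-y)|G(x)-G(y)|^2dx\,dy+O(r).
\end{align*}
Hence, for every compact $Q\subset(0,T)\times\Omega$,
\[
\limsup\ \E\iint_Q|G-\vartheta_r*G|^2\le Cr .
\]

Choose $\Gamma$ such that $\Gamma(S(u))=u_i\beta(u)$, where $0\le\beta\le1$, $\beta=1$ for $|u|_1\le M/2$, and $\beta=0$ for $|u|_1\ge M$. By \eqref{R1} and \eqref{L2},
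\[
\limsup\ \E\iint_Q|m_i-\vartheta_r*m_i|\le C_M\sqrt r+C'/M,
\]
where $C'$ does not depend on $M$. For fixed $r$, Step 1 shows that $\vartheta_r*m\to\vartheta_r*n^*$ uniformly, almost surely. We let $r\to0$ and then $M\to\infty$. The bound \eqref{L2} controls the complement of $Q$, and we obtain
\begin{equation}\label{strong}
\E\int_0^T\!\!\int_{\R^d}|m-n^*|\,dx\,dt\to0 .
\end{equation}
By Lemma \ref{flat} and the $L^2$ bounds on $\rho$ and $\psi$, it follows that $\psi\to gn^*$ in $L^1((0,T)\times\Omega)$, in the mean.

\medskip
\textit{Step 4. The limit of the renormalized balance.}

Now let $b$ be a fixed smooth field with compact support $Q$, and let $\xi$ be as in Lemma \ref{ren}. Put
\[
\Xi_i(u)=e^{(gu)_i}\Gamma_i(S(u)),\qquad\xi_i^*=\Xi_i(n^*)\,b/\mu_i .
\]
By \eqref{renb}, \eqref{R1}, \eqref{phic} and \eqref{strong}, the variable $\cJ(\xi/\mu)$ converges in the mean to
\[
Y=\iint\Big(\Gamma(S(n^*))\,\nabla\cdot b-\sum_iz_i\Xi_i(n^*)\,n_i^*\nabla\phi^*\cdot b\Big)dx\,dt .
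\]
We claim that $Y=\sum_i\iint J_i^*\cdot\xi_i^*$.

For $|x-y|\le\delta$, Lemma \ref{flat} and \eqref{R1} give
\[
|e^{\psi_i(x)}F_i(y)-\Xi_i(m(y))|\le C\min(1,\osc(y)),
\]
and the left-hand side vanishes unless $|m(y)|\le C$. By Jensen's inequality, every $b'\in\mathcal B$ therefore satisfies
\[
|\xi/\mu-b'|_n^2\le\sum_i\iint m_i\,|\Xi_i(m)b/\mu_i-b_i'|^2+C\delta+C\iint_Q\min(1,\osc).
\]
The right-hand side is bounded and converges in the mean to $|\xi^*-b'|_{n^*}^2$.

We apply \eqref{M1} to finitely many of the fields $\xi/\mu-b'$, pass to the limit by Fatou's lemma, and then exhaust $\mathcal B$. The result is
\[
\E\sup_{b'\in\mathcal B}\Big(\Big|Y-\sum_i\iint J_i^*\cdot b_i'\Big|-\lambda|\xi^*-b'|_{n^*}^2\Big)\le\frac C\lambda .
\]
For each realization, let $b'\to\xi^*$ in the norm $|\cdot|_{n^*}$. By \eqref{Jstar},
\[
\E\Big|Y-\sum_i\iint J_i^*\cdot\xi_i^*\Big|\le\frac C\lambda .
\]
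Since $\lambda$ is arbitrary, the claim is proved.

Using countable dense families of $\Gamma$ and $b$, we conclude that almost surely, for all $\Gamma$,
\begin{equation}\label{lim}
\nabla\big[\Gamma(S(n^*))\big]=-\sum_i\Xi_i(n^*)\Big(\frac{J_i^*}{\mu_i}+z_in_i^*\nabla\phi^*\Big)
\end{equation}
in the sense of distributions on $(0,T)\times\Omega$.

\medskip
\textit{Step 5. Identification of the PNP-steric system.}

Define vector fields $Z_1,\dots,Z_I$ pointwise by the invertible linear system
\begin{equation}\label{Z}
Z_i+n_i^*(gZ)_i=-\frac{J_i^*}{\mu_i}-z_in_i^*\nabla\phi^* .
\end{equation}
Take $\Gamma=\beta\circ S^{-1}$ in \eqref{lim} and use \eqref{Sp}. This gives
\begin{equation}\label{chain}
\nabla[\beta(n^*)]=\sum_i\partial_i\beta(n^*)\,Z_i\qquad\text{for all }\beta\in C_c^\infty([0,\infty)^I).
\end{equation}
Where $n_i^*=0$ we have $Z_i=0$. Elsewhere we multiply \eqref{Z} by $Z_i/n_i^*$. Summing over $i$, we find
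\[
\sum_i\frac{|Z_i|^2}{n_i^*}+\sum_{i,j}g_{ij}Z_i\cdot Z_j=-\sum_i\Big(\frac{J_i^*\cdot Z_i}{\mu_in_i^*}+z_i\nabla\phi^*\cdot Z_i\Big).
\]
Since $g$ is positive definite,
\[
\sum_i\Big(\frac{|Z_i|^2}{n_i^*}+|Z_i|^2\Big)\le C\sum_i\frac{|J_i^*|^2}{n_i^*}+C|\nabla\phi^*|^2\in L^1((0,T)\times\Omega).
\]
In \eqref{chain} take $\beta(u)=u_i\beta_0(u/M)$, where $\beta_0$ is a cutoff equal to $1$ near the origin, and let $M\to\infty$. We obtain $\nabla n_i^*=Z_i$. Thus $n_i^*$ and $\sqrt{n_i^*}$ belong to $L^2(0,T;H^1(\Omega))$, and \eqref{Z} is the flux law in \eqref{pnp}. Together with Step 1, this shows that $n^*$ is a weak solution.

In the kinetic case $J$ is bounded in $L^1$, so it converges to $J^*$ as a measure. Finally, as in \cite[Section 3.2]{WLL}, the Gaussian logarithmic Sobolev inequality and the Csisz\'ar--Kullback inequality give
\[
\|f_i-n_iM_i\|_{L^1}^2\le C\eps^2\iint\Theta_i\le C\eps^2 .
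\]
This completes the proof of Theorems \ref{main} and \ref{part}. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

It suffices to show that every weak solution $n$ with $n(0)=\tilde n(0)$ equals $\tilde n$. A related weak--strong uniqueness result, based on a different entropy, is proved in \cite{HJ}. We first note that
\[
\frac d{dt}\int_\Omega n_i\log n_i=\int_\Omega\frac{J_i\cdot\nabla n_i}{n_i}.
\]
On the torus, this follows by mollifying the continuity equation with a positive kernel. Indeed, the function $(J,n)\mapsto|J|^2/n$ is convex, so the quotients $J_i/\sqrt{n_i}$ and $\nabla n_i/\sqrt{n_i}$ formed from the mollified functions converge in $L^2$. In a bounded domain, the same argument applies after localizing, flattening the boundary and reflecting. These operations preserve both \eqref{cont} and the $H^1$ regularity of $\sqrt{n_i}$.

Put $w=n-\tilde n$ and
\[
\mathcal H=\sum_i\mu_i^{-1}\int_\Omega n_i\log(n_i/\tilde n_i).
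\]
We test the equation for $n_i$ with $\log\tilde n_i$, and the equation for $\tilde n_i$ with $n_i/\tilde n_i$. This gives
\[
\frac{d\mathcal H}{dt}=-\sum_i\int n_i\Big|\nabla\log\frac{n_i}{\tilde n_i}\Big|^2
-\sum_i\int(\nabla w_i-w_i\nabla\log\tilde n_i)\cdot\nabla\big((gw)_i+z_i(\phi-\tilde\phi)\big).
\]
The Poisson equation gives
\[
\sum_iz_i\int\nabla w_i\cdot\nabla(\phi-\tilde\phi)=\frac1\varpi\Big\|\sum_iz_iw_i\Big\|_2^2\ge0,
\qquad\|\nabla(\phi-\tilde\phi)\|_2\le C\|w\|_2 .
\]
Since $\nabla\log\tilde n_i$ is bounded, the inequalities of Nash and Csisz\'ar--Kullback yield
\[
\frac{d\mathcal H}{dt}\le-c\|\nabla w\|_2^2+C\|w\|_2^2\le C\|w\|_1^2\le C\mathcal H .
\]
As $\mathcal H(0)=0$, we conclude that $n=\tilde n$. \hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{Bla} A. Blaustein, Diffusive limit of the Vlasov--Poisson--Fokker--Planck model: quantitative and strong convergence results, arXiv:2210.10396.

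\bibitem{CG} J. A. Carrillo and S. Guo, Interacting particle approximation of cross-diffusion systems, arXiv:2402.05094.

\bibitem{CDJ} L. Chen, E. S. Daus and A. J\"ungel, Rigorous mean-field limit and cross-diffusion, Z. Angew. Math. Phys. 70 (2019).

\bibitem{CJ} Y.-P. Choi and J. Jung, A unified relative entropy framework for macroscopic limits of Vlasov--Fokker--Planck equations, arXiv:2510.17455.

\bibitem{CT} Y.-P. Choi and O. Tse, Quantified overdamped limit for kinetic Vlasov--Fokker--Planck equations with singular interaction forces, arXiv:2012.00422.

\bibitem{PME} Convergence of particle systems to the porous medium equation in the full moderate interaction regime, preprint, arXiv:2612.15945.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{DHPP} M. Doumic, S. Hecht, B. Perthame and D. Peurichard, Multispecies cross-diffusions: from a nonlocal mean-field to a porous medium system without self-diffusion, arXiv:2306.01777.

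\bibitem{EHL} B. Eisenberg, Y. Hyon and C. Liu, Energy variational analysis of ions in water and channels: field theory for primitive models of complex ionic fluids, J. Chem. Phys. 133 (2010).

\bibitem{EM} N. El Ghani and N. Masmoudi, Diffusion limit of the Vlasov--Poisson--Fokker--Planck system, Commun. Math. Sci. 8 (2010).

\bibitem{Gav} N. Gavish, Poisson--Nernst--Planck equations with steric effects: non-convexity and multiple stationary solutions, Phys. D 368 (2018).

\bibitem{Gou} T. Goudon, Hydrodynamic limit for the Vlasov--Poisson--Fokker--Planck system: analysis of the two-dimensional case, Math. Models Methods Appl. Sci. 15 (2005).

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, Comm. Math. Phys. 118 (1988).

\bibitem{HKLL} B. Hao, F. Kong, K. F. Lam and C. Liu, Global finite-energy weak solutions and sharp entropy decay for a Poisson--Nernst--Planck system with interspecies drag and steric effects, arXiv:2607.21742.

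\bibitem{HJ} P. Hirvonen and A. J\"ungel, Analysis of a Poisson--Nernst--Planck cross-diffusion system with steric effects, arXiv:2411.17399.

\bibitem{HLLE} T.-L. Horng, T.-C. Lin, C. Liu and B. Eisenberg, PNP equations with steric effects: a model of ion flow through channels, J. Phys. Chem. B 116 (2012).

\bibitem{HEL} Y. Hyon, B. Eisenberg and C. Liu, A mathematical model for the hard sphere repulsion in ionic solutions, Commun. Math. Sci. 9 (2011).

\bibitem{JPT} A. J\"ungel, A. Pollino and S. Taguchi, Cross-diffusion limits in multispecies kinetic models, preprint, 2025.

\bibitem{JPZ} A. J\"ungel, S. Portisch and A. Zurek, Nonlocal cross-diffusion systems for multi-species populations and networks, Nonlinear Anal. 219 (2022).

\bibitem{KL} C. Kipnis and C. Landim, Scaling Limits of Interacting Particle Systems, Springer, 1999.

\bibitem{LYZ} Y. Li, Y. Yin and Z. Zhang, Quantitative estimates of propagation of chaos for multi-species cross-diffusion equations, arXiv:2607.10088.

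\bibitem{LE} T.-C. Lin and B. Eisenberg, A new approach to the Lennard-Jones potential and a new model: PNP-steric equations, Commun. Math. Sci. 12 (2014).

\bibitem{Mi} S. Mischler, Kinetic equations with Maxwell boundary conditions, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{Oe85} K. Oelschl\"ager, A law of large numbers for moderately interacting diffusion processes, Z. Wahrsch. Verw. Gebiete 69 (1985).

\bibitem{Oe89} K. Oelschl\"ager, On the derivation of reaction-diffusion equations as limit dynamics of systems of moderately interacting stochastic processes, Probab. Theory Related Fields 82 (1989).

\bibitem{OV} S. Olla and S. R. S. Varadhan, Scaling limit for interacting Ornstein--Uhlenbeck processes, Comm. Math. Phys. 135 (1991).

\bibitem{PS} F. Poupaud and J. Soler, Parabolic limit and stability of the Vlasov--Fokker--Planck system, Math. Models Methods Appl. Sci. 10 (2000).

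\bibitem{Slo} J. W. Slotboom, Computer-aided two-dimensional analysis of bipolar transistors, IEEE Trans. Electron Devices 20 (1973).

\bibitem{WLL} H. Wu, T.-C. Lin and C. Liu, Diffusion limit of kinetic equations for multiple species charged particles, Arch. Ration. Mech. Anal. 215 (2015); arXiv:1306.3053.

\bibitem{Zho} M. Zhong, Diffusion limit and the optimal convergence rate of the Vlasov--Poisson--Fokker--Planck system, arXiv:2208.03746.

\end{thebibliography}

\end{document}
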